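\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{Normalized volumes of invertible polynomials}
\author{Claude}
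\date{Autonomous unpublished manuscript}

\begin{abstract}
On a klt singularity there is, up to scaling, a unique valuation of smallest normalized volume. For sufficiently non-degenerate hypersurfaces it is expected to be given by weights of the coordinates. We prove this for invertible polynomials in any number of variables, apart from an explicit exceptional range for polynomials with a Klein cubic as a summand. The minimizing weights are in general irrational and differ from the weights of the polynomial. We obtain a formula for the local volume in terms of the transposed matrix of exponents. The proof is based on counting monomials by their characters with respect to a group of diagonal symmetries.
\end{abstract}
\maketitle

\section*{Introduction}
C.~Li \cite{Li} introduced the normalized volume of a valuation centred at a klt singularity. A minimizing valuation exists \cite{Blum}, is quasi-monomial \cite{Xu} and is unique up to scaling \cite{XZ}. The minimal value is called the local volume. The minimizer is the algebraic counterpart of the first step in the construction of metric tangent cones by S.~Donaldson and S.~Sun \cite{DS,LX}. These theorems give no way of finding it.

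For a sufficiently non-degenerate hypersurface Li proposed that the minimizer comes from weights of the coordinates, and he worked out candidates for simple singularities \cite{Li}. For the verification of such candidates see \cite{LL,LX}. The difficulty is that one has to compare a candidate with all valuations. This amounts to proving the K-semistability of a cone which can be irregular and can have non-isolated singularities. T.~Collins and G.~Sz\'ekelyhidi \cite{CS} treated some three-dimensional hypersurfaces with an action of a two-dimensional torus. Y.~Liu, T.~Sano and L.~Tasin \cite{LST} decided the K-semistability of Brieskorn--Pham singularities in all dimensions. There the quotient by the diagonal symmetries is a projective space with a hyperplane arrangement, and a theorem of K.~Fujita \cite{Fujita} applies.

Here we consider invertible polynomials, which are sums of chains and loops. For them the quotient is only birational to a projective space, and the polarization is not the hyperplane class. We show that the minimizer is nevertheless given by weights, whether or not the singularity is K-semistable for its own grading, and we compute the local volume (Theorem~\ref{main}). One case is left open: a Klein cubic in at least four variables is a summand and a certain number $t$ exceeds $1/5$. In this case we only get an upper bound.

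We use products of bases as in \cite{FO}, together with the idea of H.~Abban and Z.~Zhuang \cite{AZ} of taking a basis adapted to two filtrations at once. Barycentres of Okounkov bodies were used for weighted hypersurfaces in \cite{CFST}. We bound the barycentre by the volume of a facet, and we bound the facet by counting monomials with distinct characters. The count is modelled on the correspondence between the box of monomials of a chain or a loop and the symmetries of the transposed polynomial, which is due to M.~Kreuzer \cite{Kreuzer} (see also \cite[Section~4]{EGT}).

\section{Invertible polynomials}
\begin{definition}
A weighted homogeneous polynomial with an isolated critical point is called {\em invertible} if, after a rescaling of the variables, it has the form
\[
f=m_1+\dots+m_n,\qquad m_j=\prod_{i=1}^n x_i^{E_{ji}},\qquad \det E\neq0 .
\]
\end{definition}

By \cite{KS}, $f$ is a sum, in disjoint sets of variables, of
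\begin{enumerate}
\item[1)] {\em chains} $x_1^{a_1}x_2+\dots+x_{p-1}^{a_{p-1}}x_p+x_p^{a_p}$, $p\ge1$;
\item[2)] {\em loops} $x_1^{a_1}x_2+\dots+x_{p-1}^{a_{p-1}}x_p+x_p^{a_p}x_1$, $p\ge2$.
\end{enumerate}
As usual we assume that all $a_j\ge2$. We number the monomials so that $m_j=x_j^{a_j}$ or $m_j=x_j^{a_j}x_{j^+}$. A loop with all exponents equal to $2$ is called a {\em Klein cubic}.

Let $X=\{f=0\}\subset\CC^n$, and let $q_1,\dots,q_n$ be the weights for which $f$ has degree $1$. The singularity $(X,0)$ is klt if and only if $\sum q_i>1$. We assume this throughout. The Berglund--H\"ubsch transpose \cite{BHu} of $f$, which has the matrix $E^T$, is again a sum of chains and loops. Its weights $\widetilde q_j$ are positive and $\sum\widetilde q_j=\sum q_i$.

For $\gamma\in\RR^n$ we denote by $\gamma(m)$ the weight of a monomial $m$. For $\lambda\in\RR^n$ and $0\le c\le1$ put $\kappa_i(\lambda)=1-\sum_j\lambda_jE_{ji}$ and
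\[
\Phi(c)=\max\Big\{\prod_{i=1}^n\kappa_i(\lambda)\ \Big|\ \lambda_j\ge0,\ \kappa_i(\lambda)\ge0,\ \sum_j\lambda_j=c\Big\}.
\]
Taking $\lambda$ proportional to $\widetilde q$, one sees that $\Phi(c)>0$. The function $\sum\log\kappa_i$ is strictly concave. Hence the maximum is attained at a unique point $\lambda(c)$, which depends continuously on $c$.

\begin{definition}
A {\em critical system} is a triple $(\lambda,t,w)$ with $\lambda\in\RR^n_{\ge0}$, $t=1-\sum\lambda_j>0$ and $w\in\RR_{>0}^n$ such that
\begin{gather}
w(m_j)\ge1\ \text{ for all $j$, with equality if }\lambda_j>0,\label{crit1}\\
\sum_j\lambda_jE_{ji}=1-\frac t{w_i}\ \text{ for all }i.\label{crit2}
\end{gather}
\end{definition}

Equation~(\ref{crit2}) shows that $w_i\ge t$. Multiplying it by $w_i$ and summing, we get
\begin{equation}\label{sumw}
\sum w_i-1=(n-1)t .
\end{equation}

\begin{proposition}\label{prop:crit}
A critical system exists. For every critical system one has $\lambda=\lambda(1-t)$ and
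\[
\frac{((n-1)t)^{n-1}}{\prod w_i}=\min_{w'}\frac{(\sum w'_i-1)^{n-1}}{\prod w'_i}=(n-1)^{n-1}\min_{0\le c<1}\frac{\Phi(c)}{1-c},
\]
where $w'$ runs over the positive vectors with $\min_jw'(m_j)=1$.
\end{proposition}
\begin{proof}
Put $\theta_j=\sum_iE_{ji}/\kappa_i$ and $\theta=\min\theta_j$. The point $\lambda(c)$ is characterized by the condition that $\theta_j=\theta$ whenever $\lambda_j>0$. So critical systems correspond, via $t=1-c$ and $w_i=t/\kappa_i$, to the solutions of $(1-c)\theta(c)=1$. The concave function $\log\Phi$ has the continuous supergradient $-\theta(c)$. Thus these solutions are the critical points of $\Phi(c)/(1-c)$. This function decreases at $0$, because $\theta(0)\ge2$, and it tends to infinity at $1$. Its minimum therefore gives a critical system, and for this system the first and the third expression agree.

It remains to prove the first equality for an arbitrary critical system. Put $r_i=w'_i/w_i$. By (\ref{crit2}) one has $\sum w'_i-1\ge t(\sum r_i-1)$. By (\ref{crit1}) the $r_i$ are neither all larger nor all smaller than $1$. Hence $r_a+r_b-1\ge r_ar_b$ for some $a\ne b$. The inequality of the means for $n-1$ numbers now gives $(\sum r_i-1)^{n-1}\ge(n-1)^{n-1}\prod r_i$.
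\end{proof}

\section{Normalized volumes}
\begin{definition}[Li \cite{Li}]
Let $(Y,0)$ be a klt singularity of dimension $m$, and let $v$ be a real valuation centred at $0$ with finite log discrepancy $A_Y(v)$. Put
\[
\vol(v)=\lim_{k\to\infty}\frac{m!}{k^m}\dim\mathcal O_{Y,0}/\{v\ge k\},\qquad \hvol(v)=A_Y(v)^m\vol(v).
\]
The {\em local volume} $\hvol(Y,0)$ is the infimum of $\hvol(v)$.
\end{definition}

We shall use the following results.
\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm\cite{Blum,Xu,XZ}} The infimum is attained. The minimizer is quasi-monomial and unique up to scaling. In particular, it is invariant under all automorphisms of $(Y,0)$.
\item {\rm\cite{BL}} The local volume is lower semicontinuous in $\QQ$-Gorenstein flat families of klt singularities.
\item {\rm\cite{LX}} A quasi-monomial valuation with a finitely generated graded ring is a minimizer if and only if this ring, with the induced grading, defines a K-semistable Fano cone. In this case the cone has the same local volume as $(Y,0)$.
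\end{enumerate}
\end{theorem}

Let $\omega$ be a rational form of top degree and $v$ a quasi-monomial valuation. Put $A_\omega(v)=A_Z(v)+v(\operatorname{div}_Z\omega)$, where $Z$ is any smooth model on which $v$ has a centre. This number is unchanged if one passes to a finite extension of the function field. It is also unchanged if one adjoins a variable $\tau$, replaces $\omega$ by $\omega\wedge d\log\tau$ and replaces $v$ by a Gauss extension $\sum\varphi_a\tau^a\mapsto\min(v(\varphi_a)+a\eta)$.

Let $R$ be a ring graded by non-negative real numbers such that $N_k=\dim R_{\le k}\sim e\,k^m/m!$. For a valuation $v$ compatible with the grading, choose a homogeneous basis of $R_{\le k}$ adapted to $v$. Let $D_k$ be the sum of the degrees of its elements and $W_k(v)$ the sum of their values. For any other basis the sum of the values is at most $W_k(v)$. Recall that two filtrations of a finite-dimensional vector space always have a common adapted basis.

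\begin{lemma}\label{lem:jensen}
If $v$ is centred at the vertex, then
\[
\liminf W_k(v)/D_k\ge(e/\vol(v))^{1/m}.
\]
\end{lemma}
\begin{proof}
The number $W_k(v)$ is at least the sum of the $N_k$ smallest values on an adapted basis of $R$. This sum is asymptotic to $\frac m{m+1}N_k(m!N_k/\vol(v))^{1/m}$, while $D_k\sim\frac m{m+1}kN_k$.
\end{proof}

For a graded set or vector space we write $Z=\sum\exp(-\eps\deg)$ and consider $\eps\to0$. By Karamata's Tauberian theorem, $N_k\sim e\,k^m/m!$ is equivalent to $Z\sim e\,\eps^{-m}$. Suppose that $\gr_vR$ is a complete intersection. Let its generators have degrees $d_i$ and values $\gamma_i\ge0$, and let its relations have degrees $d'_j$ and values $\gamma'_j$. Differentiating the Hilbert series and applying the same theorem, one gets
\begin{equation}\label{ci}
m\lim\frac{W_k(v)}{D_k}=\sum_i\frac{\gamma_i}{d_i}-\sum_j\frac{\gamma'_j}{d'_j}.
\end{equation}

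\begin{lemma}\label{lem:facet}
Let $\Sigma$ be a semigroup generating a finitely generated abelian group of rank $m\ge2$. Let $\deg$ and $\nu$ be homomorphisms from this group to $\RR$ and onto $\ZZ$ respectively, both non-negative on $\Sigma$. Suppose that
\[
Z(\Sigma)\sim e\,\eps^{-m},\qquad Z(\Sigma\cap\{\nu=0\})\ge(e'+o(1))\,\eps^{-(m-1)},\quad e'>0 .
\]
Then $\lim\big(\sum_{\deg\le k}\nu\big/\sum_{\deg\le k}\deg\big)\le e/(me')$.
\end{lemma}
\begin{proof}
Let $K$ be the part $\deg\le1$ of the closed cone spanned by $\Sigma$. In any closed subcone of the interior, $\Sigma$ contains all elements of the group far from the origin \cite[Section~1]{KK} (torsion does not affect the argument). Normalize the volume so that the group has density one. Then $K$ has finite volume, so it is bounded, and sums over $\Sigma$ are asymptotic to integrals. Thus $\vol K=e/m!$, and $K_0=K\cap\{\nu=0\}$ has $(m-1)$-dimensional volume at least $e'/(m-1)!$.

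Compare $K$ with a pyramid of the same volume over $K_0$. Its height is at most $e/e'$. By the Brunn--Minkowski theorem, the $(m-1)$-st root of the volume of the slice $\nu=s$ of $K$ is concave on its support. For the pyramid it is linear, with the same value at $s=0$. So the slices of $K$ are first larger and then smaller than those of the pyramid. Hence the mean of $\nu$ on $K$ is at most $\frac1{m+1}e/e'$. The mean of $\deg$ is $\frac m{m+1}$.
\end{proof}

\section{Main theorem}
\begin{theorem}\label{main}
Let $f$ be an invertible polynomial such that $X=\{f=0\}\subset\CC^n$ is klt, and let $(\lambda,t,w)$ be a critical system. If a Klein cubic in at least four variables is a summand of $f$, assume that $t\le1/5$. Then the weights $w$ induce a valuation $v_w$ on $X$ which minimizes the normalized volume. Its graded ring is $\CC[x]/(\ini_wf)$, and
\begin{equation}\label{formula}
\hvol(X,0)=(n-1)^{n-1}\min_{0\le c<1}\frac{\Phi(c)}{1-c}.
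\end{equation}
\end{theorem}

Here $\ini_wf$ is the sum of the monomials of $f$ of weight $1$. In the excluded case the proof still gives the inequality $\le$ in (\ref{formula}), but we do not prove the opposite one.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, the cone $\{\ini_wf=0\}$ with the Reeb vector $w$ is K-semistable. If all monomials of a polynomial $f'$ have $w$-weight larger than $1$, then $w$ also gives the minimizer on $\{f+f'=0\}$, and the local volume is again given by (\ref{formula}).
\end{corollary}
\begin{proof}
The two singularities have the same graded ring with respect to $w$. The second one is klt since it degenerates to a klt cone. Now apply Theorem~\ref{known}(3) in both directions.
\end{proof}

\begin{example}
Let $f=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^a$ with $a\ge11$. Let $s\approx0.0928$ be the smallest positive root of $5s^4+4s^3-4s^2-32s+3$. Then
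\[
w=\Big(\frac{3-s}8,\frac{1+s}4,\frac{1-s}2,s\Big),\quad t=\frac{1+5s}{24},\quad \lambda\approx(0.416,0.180,0.343,0)
\]
is a critical system. The minimizer has rational rank two, and
\[
\hvol(X,0)=\frac{(1+5s)^3}{8s(1-s^2)(3-s)}\approx1.47 .
\]
\end{example}

\section{Proof}
A Klein cubic in two or three variables becomes a Fermat cubic after a linear change of coordinates. By Proposition~\ref{prop:crit}, $\lambda$ and $w$ are invariant under the cyclic permutation of its variables. So the same triple is critical after the change, and the filtration given by $w$ is unchanged. We may therefore assume that there are no such summands.

Let $J=\{j\mid\lambda_j>0\}$. For $j\in J$ put $d_j=a_jw_j$, which is equal to $1$ or to $1-w_{j^+}$. Note that $t\le w_j\le1/2$. Equation~(\ref{crit2}) gives $\lambda_j\le1/a_j-t/d_j\le1/2-t$. Since $\sum\lambda_j=1-t$, it follows that $|J|\ge3$. For any set $I$ of indices put $f_I=\sum_{j\in I}m_j$ and $X_I=\{f_I=0\}$. Let $X_I^\circ$ be the part of $X_I$ in the torus $(\CC^*)^n$.

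\begin{lemma}\label{lem:klt}
If $I\supset J$, then $X_I$ is normal and klt.
\end{lemma}
\begin{proof}
The exponents of $f_I$ are linearly independent. So $f_I$ is Newton non-degenerate and $(\CC^n,X_I)$ has a toric log resolution. Let $0\ne\gamma\in\ZZ_{\ge0}^n$ and $\mu=\min_{j\in J}\gamma(m_j)$. By (\ref{crit2}),
\[
\sum\gamma_i-\min_{j\in I}\gamma(m_j)\ge\sum\gamma_i-\mu\ge t\Big(\sum\gamma_i/w_i-\mu\Big).
\]
For $j\in J$ one has $\gamma(m_j)\le\sum\gamma_i/w_i$, with equality for at most one $j$. So the right hand side is positive. Thus the pair is plt, and the claim follows from \cite[Section~5.4]{KM}.
\end{proof}

\subsection*{Invariant valuations}
Let $I\supset J$, $r=|I|$ and $R=\CC[x]/(f_I)$. Let $L$ be the quotient of $\ZZ^n$ by the differences of the exponents of the $m_j$, $j\in I$. The ring $R$ is graded by $L$. This is the character group of the group $G$ of diagonal transformations which multiply $f_I$ by a constant. From now on ``homogeneous'' refers to $L$.

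Let $P\subset\PP^{r-1}$ be the hyperplane $\sum_{j\in I}m_j=0$, let $H$ be the sum of the coordinate hyperplanes on it, and let $P^\circ=P\setminus H$. Then $X_I^\circ/G=P^\circ$. A homogeneous element has the form $x^\alpha\varphi$ with $\varphi\in\CC[P^\circ]$.

For $\gamma\in\RR^n$ put
\[
\mu=\min_{j\in I}\gamma(m_j),\qquad h_j=\gamma(m_j)-\mu,\qquad M=\{j\in I\mid h_j=0\}.
\]
We call $\gamma$ {\em tropical} if $|M|\ge2$. In this case choose distinct $a,b\in M$. The functions $y_j=m_j/m_a$, $j\ne a,b$, are coordinates on $P^\circ$, and
\[
\CC[P^\circ]=\CC[y_j^{\pm1},\ell^{-1}],\qquad \ell=1+\sum_{j\ne a,b}y_j .
\]
Let $u_h$ be the monomial valuation with $u_h(y_j)=h_j$, and put
\[
v_\gamma(x^\alpha\varphi)=\gamma(x^\alpha)+u_h(\varphi).
\]
On a sum of homogeneous components we take the minimum. The initial form of $\varphi$ is a regular function on the smooth irreducible variety $P_M^\circ=X_M^\circ/G$. So the initial forms of the homogeneous elements of $R$ span a subalgebra $R^\gamma\subset\CC[X_M^\circ]$. It contains the $x_i$ and has the same $L$-graded Hilbert function as $R$. Comparing Hilbert functions, we see that
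\begin{equation}\label{nofactor}
R^\gamma=\CC[x]/(f_M)\quad\text{if $f_M$ has no monomial factor.}
\end{equation}

\begin{proposition}\label{prop:compare}
Let $v$ be a $G$-invariant quasi-monomial valuation with a centre on $X_I$, let $u$ be its restriction to $\CC(P)$, and let $\gamma_i=v(x_i)$. Then $\gamma$ is tropical and
\begin{equation}\label{logdisc}
A_{X_I}(v)=\sum\gamma_i-\mu+A_{P,H}(u).
\end{equation}
Moreover, there is a point $y\in P_M^\circ$ such that every homogeneous $s=x^\alpha\varphi\ne0$ satisfies
\begin{equation}\label{compare}
v(s)\le v_\gamma(s)+A_{P,H}(u)/\lct_y(\ini\varphi).
\end{equation}
\end{proposition}
\begin{proof}
The vector $\gamma$ is tropical because $f_I=0$. Put $\omega=\ell^{-1}\bigwedge_{j\ne a,b}d\log y_j$. Since $h_a=0$, one has $A_\omega(u)=A_{P,H}(u)$. Up to a constant, the generator $\operatorname{Res}(dx/f_I)$ of the canonical sheaf is $(x_1\cdots x_n/m_a)\,\omega\wedge\bigwedge d\log\tau_i$, where the $\tau_i$ are monomials giving coordinates on the identity component of $G$. By invariance, $v$ is a Gauss extension in the $\tau_i$ of a finite extension of $u$. This gives (\ref{logdisc}).

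For (\ref{compare}) we may assume that $s=\varphi$ is a Laurent polynomial in the $y_j$, since $u(\ell)=u_h(\ell)=0$. The group generated by the $h_j$ has a basis of positive numbers $\eta_1,\dots,\eta_p$ in which finitely many given non-negative elements have non-negative coordinates. We choose it for the $h_j$ and for the numbers $u_h(y^\beta)-u_h(\varphi)$, where $y^\beta$ occurs in $\varphi$. Adjoin new variables $\tau_i$ with the values $\eta_i$, let $\widetilde u$ be the Gauss extension, and write $\tau^\eta$ for the monomial of value $\eta$. Put $z_j=y_j/\tau^{h_j}$ and
\[
U=\Big\{(\tau,z)\in\CC^p\times(\CC^*)^{r-2}\ \Big|\ 1+\sum\tau^{h_j}z_j\ne0\Big\},\qquad\partial=\{\tau_1\cdots\tau_p=0\}.
\]
Then $A_{U,\partial}(\widetilde u)=A_\omega(u)$. The centre of $\widetilde u$ lies in $\{\tau=0\}=P_M^\circ$ and does not depend on the basis. Let $y$ be a closed point of this centre.

One has $\varphi=\tau^{u_h(\varphi)}\varphi'$, where $\varphi'$ is regular on $U$ and restricts to $\ini\varphi$ on $\{\tau=0\}$. By inversion of adjunction \cite{Kaw}, $(U,\partial+c\operatorname{div}\varphi')$ is log canonical near $y$ for $c<\lct_y(\ini\varphi)$. Hence $c\,\widetilde u(\varphi')\le A_{P,H}(u)$.
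\end{proof}

Until further notice we take $I=J$. Then $R$ is graded by $\deg=w$, it has dimension $n-1$, and $e=1/\prod w_i$. We estimate the two terms on the right hand side of (\ref{compare}) in turn.

\subsection*{The tropical term}
\begin{proposition}\label{prop:trop}
For every tropical $\gamma$ one has
\[
(n-1)t\,\limsup W_k(v_\gamma)/D_k\le\sum\gamma_i-\mu .
\]
\end{proposition}
\begin{proof}
Put $F(\gamma)=\sum\gamma_i/w_i-\mu$ and
\[
\Delta(\gamma)=(n-1)\limsup W_k(v_\gamma)/D_k-F(\gamma).
\]
By (\ref{crit2}) one has $\sum\gamma_i-\mu=tF(\gamma)+\sum\lambda_jh_j$. So we have to show that $t\Delta(\gamma)\le\sum\lambda_jh_j$. Adding a multiple of $w$ to $\gamma$ changes neither side. Hence we may assume $\gamma>0$ whenever we use (\ref{ci}).

If $f_M$ has no monomial factor, then $\Delta(\gamma)=0$ by (\ref{nofactor}) and (\ref{ci}). Otherwise we can rename the indices so that $M=\{1,2\}$ and $1^+=2$. Let $0$ denote the index in $J\setminus M$ with $0^+=1$, if there is one. If there is none, the terms with this index are to be omitted below. Put
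\[
J^*=J\setminus\{0,1,2\},\qquad\Lambda=\sum_{l\in J^*}\lambda_l .
\]
Write $m_1+m_2=gB$, where $g$ is the greatest common divisor, and put $\beta=\deg B$. If $m_1+m_2$ is a loop, then $g=x_1x_2$. Otherwise $g=x_2$ and $\beta=d_1\ge1/2$.

We let $\gamma$ vary in the cone $\mathcal C$ given by $h_1=h_2=0$. On it $F$ is linear, and each $v_\gamma(s)$ is concave and positively homogeneous. Using common adapted bases, one sees that $W_k(v_\gamma)$ has the same two properties.

\smallskip
{\em Step 1: $\Delta(\gamma)\le(1/\beta-1)h_l$ for $l\in J^*$.}
Suppose first that $h_l$ is positive and smaller than all other $h_j$, $j\ne1,2$. Then the initial form of $B$ is $-m_l/g$. Consider
\[
Q=\CC[x,Y]/(B,\ gY+m_l).
\]
The equations $g=B=0$ imply $x_1=x_2=0$, and $m_l$ contains neither $x_1$ nor $x_2$. It follows that the two relations together with any $x_i$ cut out a set of codimension three. So $Q$ is a complete intersection in which $x_1\cdots x_n$ is not a zero divisor. Hence $Q$ embeds into $\CC[X_M^\circ]$, with image in $R^\gamma$. The Hilbert functions agree, so $Q=R^\gamma$.

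The value of $Y$ exceeds that of the first relation by $h_l$, and the second relation has the value $\mu+h_l$. By (\ref{ci}), the limit exists and $\Delta(\gamma)=(1/\beta-1)h_l$. Thus the concave functions $W_k/D_k$ converge to a linear function on an open subset of $\mathcal C$. This linear function then bounds their upper limit on all of $\mathcal C$.

\smallskip
{\em Step 2: $\Delta(\gamma)\le(1/\beta-1)h_0/d_0$ if $x_0$ does not divide $m_1m_2$.}
Add to $\gamma$ a vector which vanishes on $m_0,m_1,m_2$ and is large on the $m_l$, $l\in J^*$. For this vector the limit exists and $\Delta=0$. By concavity, $\Delta(\gamma)$ does not decrease. So we may assume that the $h_l$, $l\in J^*$, are large. Let $\gamma'$ be obtained by lowering $\gamma_0$ by $h_0/a_0$. Then
\[
R^{\gamma'}=R':=\CC[x]/(m_0+m_1+m_2).
\]
This ring is graded by the quotient $L'$ of $\ZZ^n$ by the differences of the three exponents. An $L'$-homogeneous element has the form $x^\alpha\varphi(m_0/m_1)$. Put
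\[
\nu(x^\alpha\varphi)=\alpha_0+a_0\ord_0\varphi,
\]
and take the minimum on sums. Then $\nu(x_0)=1$ and $\nu(x_i)=0$ for $i\ne0$, so $\nu\ge0$ on $R'$. The definition of the monomial valuations gives
\[
v_\gamma(s)\le v_{\gamma'}(s)+(h_0/a_0)\,\nu(\ini_{\gamma'}s).
\]

Consider the semigroup of pairs ($L'$-degree, $\nu$). It has the same counting function as $R'$. The monomials without $x_0$ in which $x_1$ has exponent less than $a_1$ have $\nu=0$ and distinct $L'$-degrees. So Lemma~\ref{lem:facet} applies with $e'=\beta w_0e$. It gives
\[
\Delta(\gamma)+F(\gamma)\le F(\gamma')+\frac{h_0}{a_0\beta w_0}=F(\gamma)+\Big(\frac1\beta-1\Big)\frac{h_0}{d_0}.
\]

\smallskip
{\em Step 3.}
Suppose that $m_1,m_2$ belong to a loop of $f_J$ of length $p=2$ or $3$. Summing over this loop, one has $\sum w_i\le p/3$ and, by (\ref{crit2}), $\sum\lambda_j=\sum w_i-pt$. Since $t\le1/3$, it follows that $\Lambda\ge2t$. Also $\beta\ge1/3$. So $\Lambda\ge t(1/\beta-1)$, and Step~1 suffices.

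In all other cases Step~2 applies if the index $0$ exists. It is therefore enough to show that $\Lambda+\lambda_0d_0\ge t(1/\beta-1)$. Equation~(\ref{crit2}) for $x_1$ reads $\beta\lambda_1+w_1\lambda_0=w_1-t$. Hence $\lambda_1+w_1\lambda_0\le1/a_1-t/\beta$. Since $d_0=1-w_1$ and $\lambda_2\le1/2$, we get
\[
\Lambda+\lambda_0d_0=1-t-\lambda_2-(\lambda_1+w_1\lambda_0)\ge t/\beta-t.\qedhere
\]
\end{proof}

\subsection*{The local term}
The polynomial $f_J$ is a sum of {\em components} in disjoint sets of variables, and some variables may be unused. A component is a loop, a chain, or an open chain $x_1^{a_1}x_2+\dots+x_p^{a_p}x_{p+1}$. We number the monomials of a component $C$ consecutively from $1$ to $p$. In a loop we do this so that $d_p$ is the largest of the $d_j$. For $1\le i<p$ put
\[
\delta_i=\begin{cases}d_i&\text{if $C$ is not a loop,}\\ \vartheta\,d_pd_i&\text{if $C$ is a loop,}\end{cases}
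\qquad\vartheta=1-\frac{(-1)^p}{a_1\cdots a_p}.
\]
The next lemma is the only place where the assumption on Klein cubics is used.

\begin{lemma}\label{lem:num}
For $i<p$ one has $d_i\ge1/2$ and $\delta_i\ge\max(2t,2/5)$. For a loop of length two one has $\delta_1=1-w_1-w_2\ge\min(1/2,3t)$.
\end{lemma}
\begin{proof}
One has $d_i=1-w_{i+1}\ge1/2$ and $d_i\ge2w_i\ge2t$. It remains to consider loops. Let $q\ge t$ be the smallest weight in the loop, so that $d_p=1-q$.

Let $p=2$ and, say, $a_1\ge a_2$. Then $a_1\ge3$ and
\[
\delta_1=1-w_1-w_2=\frac{(a_1-1)(a_2-1)}{a_1a_2-1}=(a_1-1)q\ge\max(2t,2/5).
\]
This number is at least $1/2$ if $a_2\ge3$, and at least $3t$ if $a_1\ge4$. For $(a_1,a_2)=(3,2)$, equation~(\ref{crit2}) gives $5\lambda_1=1-15t/2$, so $3t\le2/5=\delta_1$.

Let $p\ge3$. If all $a_j\ge3$, then all weights are at most $(1-q)/3$, and $q\le1/4$. Hence $\delta_i\ge9\vartheta/16\ge1/2\ge2t$. If all $a_j=2$, then $t\le1/5$ and $\delta_i\ge\frac{15}{16}\cdot\frac49>\frac25$.

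In the remaining case all weights are at most $(1-q)/2$, so $\delta_i\ge\vartheta(1-q^2)/2$. There is an index $j$ with $a_j\ge3$ and $a_{j+1}=2$ (indices modulo $p$). Then $q\le w_j\le(1+w_{j+2})/6\le(3-q)/12$, that is, $q\le3/13$. As $\vartheta\ge23/24$, we get $\delta_i>2/5$. It remains to see that $\vartheta\ge4q/(1-q^2)$. The right hand side is at most $39/40$. Up to rotation, $\vartheta<39/40$ only holds for the exponents
\[
(3,2,2,2),\quad(4,2,2,2),\quad(3,2,3,2),\quad(3,3,2,2).
\]
For these $(q,\vartheta)$ is $(\frac5{23},\frac{23}{24})$, $(\frac5{31},\frac{31}{32})$, $(\frac15,\frac{35}{36})$, $(\frac8{35},\frac{35}{36})$ respectively, and the inequality holds.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\gamma$ be tropical and $y\in P_M^\circ$. If $x^\alpha\varphi$ is the product of the elements of a homogeneous basis of $R^\gamma_{\le k}$, then
\[
\frac1{\lct_y(\varphi)}\le\frac{(1+o(1))D_k}{(n-1)t},
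\]
where $o(1)$ does not depend on the basis.
\end{proposition}
\begin{proof}
{\em Coordinates.}
Choose a monomial $m_C$ in each component $C$, and fix a component $C_0$. We call the ratios $m_i/m_{i+1}$, $i<p$, in a component {\em internal}, and the ratios $m_C/m_{C_0}$, $C\neq C_0$, {\em radial}. Together they are coordinates on the torus of $\PP^{r-1}$. Up to a unit, a ratio minus its value $c$ at $y$ is a homogeneous binomial, namely
\[
(m_i-c\,m_{i+1})/x_{i+1}\ \text{ of degree }d_i,\qquad\text{or}\qquad m_C-c\,m_{C_0}\ \text{ of degree }1.
\]

We drop one ratio so that the others are local coordinates on $P_M^\circ$ at $y$. Let $f_C$ be the part of $f_M$ in the component $C$. If $f_C(y)\ne0$ for some $C$, then this holds for some $C\ne C_0$, and we drop the radial ratio of $C$. Otherwise we choose $C_1$ with $f_{C_1}\not\equiv0$. The equation $f_{C_1}=0$ defines a smooth irreducible hypersurface in the torus of the internal ratios of $C_1$. We drop an internal ratio of $C_1$ with respect to which its derivative at $y$ is not zero.

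Order the remaining coordinates, putting the internal ones of $C_1$ last if $C_1$ was chosen. Let $\nu=(\nu_z)$ be the lexicographic valuation at $y$, and put $\nu(x^\alpha\varphi)=\nu(\varphi)$. Let $\Sigma\subset L\times\ZZ^{r-2}$ be the semigroup of pairs ($L$-degree, $\nu$) of the non-zero homogeneous elements of $R^\gamma$. It generates the whole group, and $Z(\Sigma)=Z(R)$.

\smallskip
{\em The count.}
Fix a coordinate $z$. We claim that
\begin{equation}\label{count}
Z(\Sigma\cap\{\nu_z=0\})\ge(te+o(1))\,\eps^{-(n-2)}.
\end{equation}
Let $S_C$ be the polynomial ring in the variables of $C$. It is graded by the group $L_C$ of exponents modulo the internal ratios. For each $C$ we choose a set of $L_C$-homogeneous elements of $S_C$. It will be stable under multiplication by $m_C$. On it, $\nu_z$ will vanish and $\nu$ will only involve the internal coordinates of $C$. Let $\Sigma_C$ be the resulting set of pairs ($L_C$-degree, $\nu$).

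(a) Let $C\ne C_1$, and let $z$ not be internal to $C$. We take all non-zero $L_C$-homogeneous elements. Then $Z(\Sigma_C)=Z(S_C)$.

(b) Let $C=C_1$, and let $z$ not be internal to $C$. Let $B$ be $f_{C_1}$ divided by its monomial factor. We take the elements not divisible by $B$. They do not vanish identically when the earlier coordinates are fixed at their values at $y$. So $\nu$ has the required form, and
\[
Z(\Sigma_C)=Z(S_C/(B))\sim\eps\deg B\cdot Z(S_C).
\]
The degree of $B$ is $1$, or $1-w_j\ge1/2$ for some $j\in J$, or the number $\delta_1$ of a loop of length two.

(c) Let $z$ be the $i$-th internal ratio of $C$. We take the products of monomials and of the binomials of the internal coordinates of $C$ other than $z$. If $C$ is not a loop, the relations of $L_C$ are triangular. So the monomials $x^\alpha$ with $\alpha_j<a_j$ for $j<p$ have distinct $L_C$-degrees, and their series is asymptotic to $Z(S_C)\prod_{j<p}(\eps d_j)$. If $C$ is a loop, the quotient of $L_C$ by the degree of $m_C$ has order $\vartheta a_1\cdots a_p$. Every class is represented by a monomial. So the series of the $L_C$-degrees of monomials is asymptotic to
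\[
\vartheta a_1\cdots a_p/\eps\sim\vartheta d_p\,Z(S_C)\prod_{j<p}(\eps d_j).
\]
In both cases the $j$-th binomial contributes a factor $1/(\eps d_j)$. Thus
\[
Z(\Sigma_C)\ge(1+o(1))\,\eps\delta_i\,Z(S_C)
\]
if $C\ne C_1$. If $C=C_1$ and the $j$-th ratio was dropped, there is an additional factor $\eps d_j$.

In each $\Sigma_C$ keep only the lowest element of each class modulo multiplication by $m_C$. This multiplies $Z(\Sigma_C)$ by $1-\exp(-\eps)\sim\eps$. Now form products of
\begin{itemize}
\item one such representative for each $C$,
\item a monomial in the unused variables and a power of $m_{C_0}$,
\item powers of the binomials of the radial coordinates other than $z$.
\end{itemize}
These products have $\nu_z=0$ and give distinct elements of $\Sigma$. Indeed, $\nu$ determines the powers of the radial binomials and the value of $\nu$ on each representative. The $L$-degree then determines the unused variables, each $L_C$-degree modulo that of $m_C$, hence each representative, and finally the power of $m_{C_0}$.

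Multiplying the series, we get the lower bound $(\delta\delta'e+o(1))\eps^{-(n-2)}$. Here $\delta=1$ if $z$ is radial, and $\delta=\delta_i$ otherwise. The number $\delta'$ is $1$ if a radial ratio was dropped. Otherwise it is $\deg B$ from (b) or $d_j$ from (c). By Lemma~\ref{lem:num}, $\delta\ge\max(2t,2/5)$ and $\delta'\ge\min(1/2,3t)$. So $\delta\delta'\ge t$, which proves (\ref{count}).

\smallskip
{\em Conclusion.}
Let $x^{\alpha'}\varphi'$ be the product of a homogeneous basis of $R^\gamma_{\le k}$ adapted to $\nu$. By (\ref{count}) and Lemma~\ref{lem:facet},
\[
\nu_z(\varphi')\le\frac{(1+o(1))D_k}{(n-1)t}\quad\text{for all }z.
\]
The germ $\varphi'$ degenerates to its lexicographically first monomial. By the semicontinuity of the log canonical threshold \cite{DK}, $1/\lct_y(\varphi')\le\max_z\nu_z(\varphi')$.

If $\varphi(y)\ne0$, there is nothing to prove. Otherwise let the divisor $\Gamma$ compute $\lct_y(\varphi)$. Choose the basis above so that it is also adapted to $\ord_\Gamma$. Then $\ord_\Gamma\varphi\le\ord_\Gamma\varphi'$, and therefore $\lct_y(\varphi)\ge\lct_y(\varphi')$.
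\end{proof}

\subsection*{End of the proof}
Let $v$ be the minimizer on $(X_J,0)$. By Theorem~\ref{known}(1), Proposition~\ref{prop:compare} applies to it. Choose a homogeneous basis of $R_{\le k}$ adapted to both $v$ and $v_\gamma$. Its initial forms are a basis of $R^\gamma_{\le k}$. Apply (\ref{compare}) to the product of its elements. By Proposition~\ref{prop:local},
\[
W_k(v)\le W_k(v_\gamma)+A_{P,H}(u)\frac{(1+o(1))D_k}{(n-1)t}.
\]
Together with Proposition~\ref{prop:trop} and (\ref{logdisc}), this gives
\[
(n-1)t\,\limsup W_k(v)/D_k\le A_{X_J}(v).
\]
By Lemma~\ref{lem:jensen},
\[
\hvol(X_J,0)\ge((n-1)t)^{n-1}\big/\textstyle\prod w_i .
\]
In the family $f_J+s(f-f_J)=0$ all fibres with $s\ne0$ are isomorphic to $X$, because $E$ is invertible. By Theorem~\ref{known}(2), the same lower bound holds for $\hvol(X,0)$.

Finally take $I=\{1,\dots,n\}$ and $\gamma=w$. Then $M\supset J$ and $f_M=\ini_wf$. By Lemma~\ref{lem:klt} and (\ref{nofactor}), $R^w=\CC[x]/(\ini_wf)$ is a domain. So $v_w$ is a valuation on $X$. It is induced by the weights $w$ and has volume $1/\prod w_i$. Its restriction $u_h$ satisfies $A_{P,H}(u_h)=0$. Hence $A_X(v_w)=(n-1)t$ by (\ref{logdisc}) and (\ref{sumw}). Thus $v_w$ attains the lower bound, and (\ref{formula}) follows from Proposition~\ref{prop:crit}. Theorem~\ref{main} is proved.

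\end{document}
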